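\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{hyp}[thm]{Hypotheses}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\A{{\mathbb A}}
\def\cO{{\mathcal O}}
\def\cY{{\mathcal Y}}
\def\cZ{{\mathcal Z}}
\def\PGL{\operatorname{PGL}}

\title{Rationally Connected Functional Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Statement of results}

The ground field is $\C$. A possibly singular variety is called
\emph{rationally connected}, or \emph{uniruled}, if it is irreducible
and has a smooth projective model with that property. For a variety
over a function field, these terms refer to the geometric generic
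fiber.

Tsen's theorem says that a form of degree $d\le n$ in $n+1$ variables
over $\C(t)$ has a nontrivial zero. Graber, Harris and Starr
\cite{GHS} found the geometric statement behind it: every projective
rationally connected variety over the function field of a complex
curve has a rational point.

Tsen's proof, a count of coefficients, gives something more, because
it still works when the unknown is evaluated at several different
arguments. Suppose that $F$ has degree $d_k$ in the $k$th of $m$
groups of $n+1$ variables, and that $\sigma_k$ is a rational function
of degree $e_k\ge1$. Then the count shows that
$$
F\big(t;\,x(\sigma_1(t)),\dots,x(\sigma_m(t))\big)=0
$$
has a nonzero rational solution as soon as $\sum d_ke_k\le n$. This
covers difference equations ($\sigma_k=t+k$), $q$-difference equations
($\sigma_k=q^kt$) and Mahler equations ($\sigma_k=t^{e_k}$). The
purpose of this paper is to extend the theorem of \cite{GHS} to
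equations of this kind.

Let $B$ be a smooth connected projective curve with function field
$K$. By a \emph{system} we mean a geometrically irreducible closed
subvariety $Z\subset(\P^n_K)^m$ together with morphisms
$\sigma_k:B\to\P^1$ of degrees $e_k\ge1$, for $k=1,\dots,m$. A
\emph{solution} is a morphism $f:\P^1\to\P^n$ with
$$
(f\circ\sigma_1,\dots,f\circ\sigma_m)\in Z(K).
$$
No assumption is made on the singularities of $Z$, on its
degenerations over $B$, or on the number of equations defining it.

Rational connectivity of $Z$ alone does not produce a solution
(Section~\ref{example}). The missing condition concerns an ordinary
variety which records the degrees $e_k$.

\begin{defn}\label{limit}
Choose nonempty subsets $S_1,\dots,S_r\subset\{1,\dots,m\}$ such that
each $k$ lies in exactly $e_k$ of them. Let $A_j$ be the variety of
maps $\P^n\to(\P^n)^m$ whose $k$th component is an automorphism for
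$k\in S_j$ and is constant for $k\notin S_j$. For a general point
$b\in B$ and general $a_j\in A_j$, the closed set
$$
Y=a_1^{-1}(Z_b)\cap\dots\cap a_r^{-1}(Z_b)\subset\P^n
$$
is called a \emph{limit} of the system.
\end{defn}

When all $e_k=1$ we may take $r=1$. The limit is then the intersection
of a general translate of $Z_b$ with the diagonal, which is what the
equation becomes when all the $\sigma_k$ coincide. Our main result is

\begin{thm}\label{main}
Suppose that $Z$ is rationally connected and that some limit of the
system has a uniruled irreducible component. Then the system has a
solution.
\end{thm}

The hypotheses involve the maps $\sigma_k$ only through their degrees.
They can be merged into a single condition, at some cost in
generality:

\begin{cor}\label{rc}
A system with a rationally connected limit of positive dimension has a
solution.
\end{cor}

\begin{proof}
Such a limit is uniruled, so we only have to see that $Z$ is
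rationally connected. As $(a_j)$ varies, the limits form an
irreducible family over the rational variety $\prod A_j$, and the
total space dominates $Z_b$ (see the proof of Lemma~\ref{model}). This
total space is rationally connected by \cite[Corollary 1.3]{GHS}, and
hence so is $Z_b$.
\end{proof}

For $m=1$ and $\sigma_1$ the identity of $\P^1$, the limit is $Z_b$
and we recover the theorem of \cite{GHS} over $\C(t)$. We also recover
Tsen's inequality, with the degree of the equation replaced by that of
the normal bundle:

\begin{cor}\label{numerical}
Suppose that $Z$ is normal and rationally connected, with canonical
class $\cO(d_1-n-1,\dots,d_m-n-1)$, and that some limit has positive
dimension. If $\sum d_ke_k\le n$, then the system has a solution.
\end{cor}

\begin{proof}
A resolution of $Z_b$ is an isomorphism outside a subset of $Z_b$ of
codimension at least 2. By Lemma~\ref{model}, it follows that outside
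a subset of codimension at least 2 the limit $Y$ is smooth, with
canonical class $\cO(\sum d_ke_k-n-1)$. A general linear curve section
of a component of $Y$ misses this subset, so the canonical class has
negative degree on it. By the theorem of Miyaoka and Mori \cite{MM},
that component is uniruled.
\end{proof}

Theorem~\ref{main} uses the fact that the unknown takes values in
projective space. For M\"obius substitutions a second argument allows
any target, provided that the equation meets the diagonal
transversely.

\begin{thm}\label{target}
Let $X$ and $\cZ$ be smooth projective varieties, with morphisms
$\tau:\cZ\to\P^1$ and $\pi:\cZ\to X^m$. Suppose that $\pi$ is
transverse to the small diagonal $\Delta$, and that some connected
component $\cY$ of $\pi^{-1}(\Delta)$ dominates $\P^1$ with rationally
connected general fiber. Then for all
$\sigma_1,\dots,\sigma_m\in\PGL_2(\C)$ there is a morphism
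$f:\P^1\to X$ with
$$
\big(f(\sigma_1t),\dots,f(\sigma_mt)\big)\in\pi(\cZ_t)
\qquad\text{for all } t\in\P^1 .
$$
\end{thm}

An equation with constant coefficients has the points of the diagonal
as constant solutions. The proof of Theorem~\ref{target} gives others:

\begin{cor}\label{autonomous}
Let $Z\subset X^m$ be a smooth closed subvariety transverse to
$\Delta$, and suppose that $Z\cap\Delta$ has a uniruled component. For
any $c_1,\dots,c_m\in\C$ there is a nonconstant $f:\P^1\to X$ with
$(f(t+c_1),\dots,f(t+c_m))\in Z$ for all $t$.
\end{cor}

\begin{proof}
Apply Lemma~\ref{deform} to $\cZ=\P^1\times Z$ and the graph of a free
rational curve in $Z\cap\Delta$. For some $\epsilon\ne0$ we get a
nonconstant solution $h$ for the substitutions $t+\epsilon c_k$. Put
$f(t)=h(\epsilon t)$.
\end{proof}

The theorem of \cite{GHS} has been developed in several other
directions: a converse in \cite{GHMS}, positive characteristic in
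\cite{dJS}, and recently real curves and weak approximation in
\cite{W} and zero-cycles over global function fields in \cite{TX}. All
of these concern equations in which the unknown occurs at a single
argument, and we know of no earlier result for the systems above
beyond Tsen's count. The tools used here are standard. The smoothing
of combs, and the method of proving a condition both open and closed
in a family, come from Koll\'ar, Miyaoka and Mori \cite{KMM}. The
compactification of a space of maps by tuples of polynomials is the
one implicit in Tsen's argument \cite{L}.

These results are more modest than the theorem of \cite{GHS}, which is
their main ingredient. In particular they do not answer the question
raised there, whether rationally connected varieties have points over
every $C_1$ field.

\section{Preliminary definitions and constructions}

We fix the following notation until the end of
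Section~\ref{mainproof}.

\begin{hyp}\label{hyp}
The system $(Z,\sigma_1,\dots,\sigma_m)$ and the subsets
$S_1,\dots,S_r$ satisfy the assumptions of Theorem~\ref{main}. The
curve $B$ has genus $g$, and $E=\sum e_k$. The variety $\cZ$ is a
projective resolution of the closure of $Z$ in $B\times(\P^n)^m$, with
projections $\tau:\cZ\to B$ and
$\pi=(\pi_1,\dots,\pi_m):\cZ\to(\P^n)^m$. We write
$H_k=\pi_k^*\cO(1)$, and $T$ for the relative tangent bundle on the
smooth locus of $\tau$.
\end{hyp}

For $e\ge0$ consider the projective spaces of lines
$$
W_e=\P\big(H^0(\P^1,\cO(e))^{n+1}\big),\qquad
W_{e,k}=\P\big(H^0(B,\sigma_k^*\cO(e))^{n+1}\big).
$$
A point of $W_e$ defines a morphism $\P^1\to\P^n$ once common zeros
are removed. In the same way a point of $W_{e,k}$ defines a point of
$\P^n(K)$. Pulling back by $\sigma_k$ embeds $W_e$ linearly in
$W_{e,k}$, so we have a morphism
$$
\iota:W_e\longrightarrow W_{e,1}\times\dots\times W_{e,m}.
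$$

\begin{defn}
We denote by $Q_e\subset\prod_kW_{e,k}$ the set of tuples that define
a point of $Z(K)$.
\end{defn}

This set is closed, since each multihomogeneous equation of $Z$
imposes polynomial conditions on the coordinates of a tuple. Every
point of $\iota^{-1}(Q_e)$ gives a solution of the system.

\begin{prop}\label{bezout}
If $Q_e$ has an irreducible component of codimension $c\le\dim W_e$ in
$\prod_kW_{e,k}$, then the system has a solution.
\end{prop}

\begin{proof}
The class of that component is a nonzero form of degree $c$ in the $m$
hyperplane classes, with nonnegative coefficients. Each hyperplane
class pulls back under $\iota$ to the hyperplane class $h$ of $W_e$.
The class of the component therefore pulls back to a positive multiple
of $h^c$, which is not zero. So $\iota^{-1}(Q_e)$ is nonempty.
\end{proof}

Tsen bounds the codimension of $Q_e$ by the number of its equations.
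That bound is wasteful unless $Z$ is a complete intersection. We will
instead exhibit a large family of points of $Q_e$. The first
construction finds suitable rational curves in the fibers of $\tau$,
and the second turns them into sections.

\subsection{The first construction}

Let $b\in B$ be general, so that $F=\cZ_b$ is a resolution of $Z_b$.
For general $a=(a_j)\in A=\prod A_j$, put
$$
\tilde Y=\{(x,z_1,\dots,z_r)\in\P^n\times F^r:\ \pi(z_j)=a_j(x)
\text{ for all } j\}.
$$
Let $p_j:\tilde Y\to F$ be the projections, and let $H$ be the
pullback to $\tilde Y$ of the hyperplane class of $\P^n$.

\begin{lm}\label{model}
For any system with a nonempty limit $Y$, the scheme $\tilde Y$ is
smooth and of pure dimension, it maps birationally onto $Y$, and
\begin{equation}\label{canonical}
K_{\tilde Y}=(n+1)(E-1)H+\sum_{j=1}^r p_j^*K_F .
\end{equation}
If $D\subset Z_b$ is a given closed subset of codimension $c$, then
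for general $a$ each $Y\cap a_j^{-1}(D)$ has codimension at least $c$
in $Y$.
\end{lm}

\begin{proof}
Let $I\subset A\times\P^n\times F^r$ be defined by the same equations
as $\tilde Y$, with $a$ variable. The projection $I\to\P^n\times F^r$
is smooth and surjective, and its fibers are products of cosets of
point stabilizers in $\PGL_{n+1}$. So $I$ is smooth and irreducible,
of codimension $rmn$. It dominates $A$ because $Y$ is nonempty. By
generic smoothness its general fiber $\tilde Y$ is smooth, of pure
codimension $rmn$ in $\P^n\times F^r$.

A closed subset of codimension $c$ in an irreducible variety
dominating $A$ meets the general fiber in codimension at least $c$.
Apply this to the locus in $I$ where some $z_j$ is exceptional for
$F\to Z_b$. We find that the surjection $\tilde Y\to Y$ is an
isomorphism on a dense open subset. The same remark, applied to the
variety defined like $I$ with $Z_b$ in place of $F$, gives the last
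assertion.

Finally, $\tilde Y$ is the inverse image of the diagonal of
$(\P^n)^{mr}$ and has the expected codimension. Its normal bundle is
thus the sum of the bundles $a_j^*T_{(\P^n)^m}$, with first Chern
class $(n+1)\sum_j|S_j|\,H=(n+1)EH$. Adjunction gives
\eqref{canonical}.
\end{proof}

Recall that a nonconstant map from $\P^1$ to a smooth variety is
\emph{free} if the pullback of the tangent bundle is globally
generated.

\begin{lm}\label{curves}
Under Hypotheses~\ref{hyp} there are free rational curves
$u_1,\dots,u_r$ in $F$ and an integer $\alpha>0$ such that the class
$\beta=\sum_j(u_j)_*[\P^1]$ satisfies
$$
H_k\cdot\beta=e_k\alpha\quad\text{for all }k,\qquad
-K_F\cdot\beta\ \ge\ (n+1)(E-1)\alpha+2 .
$$
\end{lm}

\begin{proof}
Some component of $\tilde Y$ is uniruled, so a free curve
$\varphi:\P^1\to\tilde Y$ passes through its general point
\cite[IV.1.9]{K}. Its degree $\alpha=H\cdot\varphi$ is positive,
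because $\tilde Y\to Y$ is birational. Put $u_j=p_j\circ\varphi$.

The curve $u_j$ has degree $\alpha$ on $H_k$ for $k\in S_j$, and
degree $0$ otherwise. This gives the first formula, and it shows that
$u_j$ is nonconstant. The normal bundle of $\tilde Y$ in $I$ is
trivial, so $\varphi$ is free in $I$. Since $I\to F$ is smooth,
$u_j^*T_F$ is a quotient of $\varphi^*T_I$, and $u_j$ is free. The
inequality follows from \eqref{canonical} and
$-K_{\tilde Y}\cdot\varphi\ge2$.
\end{proof}

\subsection{The second construction}

Put $\kappa=-K_F\cdot\beta$. Each $u_j$ is also free in $\cZ$, and its
deformations remain in fibers of $\tau$. There is therefore a dense
open set $U\subset\cZ$ with the following properties:
\begin{enumerate}
\item $U$ lies in the union of the smooth fibers of $\tau$;
\item through each point of $U$ there passes a free deformation of
each $u_j$;
\item $U$ is the inverse image of an open subset of the closure of $Z$
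over which the resolution is an isomorphism.
\end{enumerate}

The general fiber of $\tau$ is rationally connected, so $\tau$ has a
section by \cite[Theorem 1.1]{GHS}. Attaching very free curves in
fibers and smoothing, we obtain a section $s_0$ that meets $U$ and
satisfies $H^1(B,s_0^*T)=0$; see \cite{KMM} or
\cite[II.7 and IV.6.10]{K}. We fix $s_0$, and put
$$
h_k=\deg s_0^*H_k,\qquad \chi_0=\chi(B,s_0^*T).
$$

\begin{lm}\label{sections}
For every $N\ge1$ the scheme of sections of $\tau$ contains a smooth
variety $\Sigma_N$ of dimension $N\kappa+\chi_0$, each of whose
members $s$ meets $U$ and has $\deg s^*H_k=Ne_k\alpha+h_k$.
\end{lm}

\begin{proof}
Choose $rN$ distinct points $b_i\in s_0^{-1}(U)$, and blow up the
points $(b_i,0)$ of $B\times\A^1$. The result is a flat family of
curves over $\A^1$, mapping to $B$. Its general fiber is $B$, and its
fiber $C$ over $0$ is a comb with handle $B$ and $rN$ rational teeth.

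Define a $B$-morphism $u:C\to\cZ$ by using $s_0$ on the handle and,
for each $j$, free deformations of $u_j$ on $N$ of the teeth. The
image lies in the smooth locus of $\tau$. The bundle $u^*T$ is
globally generated on each tooth and has no $H^1$ on the handle, so
$H^1(C,u^*T)=0$. The scheme of $B$-morphisms from the fibers of our
family to $\cZ$ is therefore smooth over $\A^1$ at $u$, of relative
dimension
$$
\chi(C,u^*T)=\chi_0+N\kappa .
$$
Take for $\Sigma_N$ a general fiber over $\A^1$ of a small
neighborhood of $u$, or one of its components. Degrees are constant in
the family, and meeting $U$ is an open condition.
\end{proof}

\section{Proofs of the main theorems}

\subsection{The proof for maps to projective space}\label{mainproof}

We now prove Theorem~\ref{main}. Fix an integer $e_0\ge0$ with
$e_0e_k-h_k\ge g$ for all $k$, and put $e=N\alpha+e_0$. Below, $O(1)$
denotes a quantity bounded independently of $N$.

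For $s\in\Sigma_N$ the line bundle
$\sigma_k^*\cO(e)\otimes s^*H_k^{-1}$ has degree $e_0e_k-h_k\ge g$, so
it has a nonzero section. Multiplying the homogeneous coordinates of
$\pi_k\circ s$ by that section, we represent $\pi_k\circ s$ by a point
of $W_{e,k}$. Hence the closed set
$$
\{(q,s)\in Q_e\times\Sigma_N:\ q\text{ represents }\pi\circ s\}
$$
maps onto $\Sigma_N$. It maps injectively to $Q_e$, because a section
meeting $U$ is determined by its image in $(\P^n)^m(K)$. It follows
that
$$
\dim Q_e\ \ge\ N\kappa+\chi_0 .
$$

By Riemann--Roch, $\prod_kW_{e,k}$ has dimension
$N(n+1)E\alpha+O(1)$. Using Lemma~\ref{curves}, we see that $Q_e$ has
a component of codimension at most
$$
N\big((n+1)E\alpha-\kappa\big)+O(1)\ \le\ N(n+1)\alpha-2N+O(1).
$$
On the other hand,
$$
\dim W_e=(n+1)(e+1)-1=N(n+1)\alpha+O(1).
$$
For $N$ large Proposition~\ref{bezout} applies, and the system has a
solution. \qed

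\subsection{The proof for arbitrary targets}

We turn to Theorem~\ref{target} and use its notation. The intersection
argument is no longer available. Instead we solve the equation when
every $\sigma_k$ is the identity, and then move the $\sigma_k$.

Let $M$ be the scheme, locally of finite type, of triples
$(\sigma,f,s)$ in which $\sigma\in\PGL_2^m$, $f$ is a morphism
$\P^1\to X$, and $s$ is a section of $\tau$ with
$$
\pi\circ s=(f\circ\sigma_1,\dots,f\circ\sigma_m).
$$
A section of $\cY\to\P^1$ gives a point of $M$ over the identity.

\begin{lm}\label{deform}
Suppose that $\pi$ is transverse to $\Delta$, and let $s$ be a section
of a component $\cY$ of $\pi^{-1}(\Delta)$ with
$H^1(\P^1,s^*T_{\cY/\P^1})=0$. Then $M\to\PGL_2^m$ is smooth at the
corresponding point.
\end{lm}

\begin{proof}
Write $\pi\circ s=(f,\dots,f)$. Both $\cY$ and $\cZ$ are smooth, so
they are smooth over $\P^1$ along the section $s$. Transversality then
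gives an exact sequence
$$
0\to s^*T_{\cY/\P^1}\to s^*T_{\cZ/\P^1}\oplus f^*T_X
\xrightarrow{\ \delta\ }(f^*T_X)^{m}\to0,
$$
where $\delta(v,w)=d\pi(v)-(w,\dots,w)$.

We check the infinitesimal criterion. Let $R$ be a local Artin
$\C$-algebra and $J$ an ideal killed by the maximal ideal. Let
$\sigma\in\PGL_2^m(R)$ reduce to the identity, and suppose that
$(f,s)$ has been deformed to a solution over $R/J$.

Each affine open subset of $\P^1_R$ is preserved by $\sigma$. On such
a subset we can lift $f$ and $s$ separately. The failure of the lifts
to satisfy the equation is a section of $(f^*T_X)^m\otimes J$. Changing
the lifts by $(v,w)$ changes this section by $\delta(v,w)$, since
$\sigma$ acts trivially on terms with coefficients in $J$. As $\delta$
is surjective, solutions over $R$ exist locally, and they form a torsor
under $s^*T_{\cY/\P^1}\otimes J$. This torsor has a global section by
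our assumption on $H^1$.
\end{proof}

By \cite[Theorem 1.1]{GHS} and the smoothing of combs, the fibration
$\cY\to\P^1$ has a section as in Lemma~\ref{deform}. (If the general
fiber is a point, any section will do.) Embed $X$ in a projective
space $\P^n$, and let $e$ be the degree of the corresponding map $f$.
The lemma shows that there is a solution of degree $e$ for all
$\sigma$ in a dense open subset of $\PGL_2^m$.

It remains to reach the special values of $\sigma$. Let $Z$ be the
image in $X^m_{\C(t)}$ of the generic fiber of $\tau$. Consider the
pairs $(\sigma,x)\in\PGL_2^m\times W_e$ such that the tuple
$(x\circ\sigma_1,\dots,x\circ\sigma_m)$ satisfies the equations of $Z$
in $(\P^n)^m$. They form a closed set. Its image in $\PGL_2^m$ is
closed, because $W_e$ is projective, and we have just seen that it is
dense. So the image is all of $\PGL_2^m$.

For any such pair, $x$ defines a morphism $f:\P^1\to X$ satisfying the
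required condition at the generic point of $\P^1$. The image of $\cZ$
in $\P^1\times X^m$ is closed, so the condition holds at every point.
\qed

\section{An example}\label{example}

The proof of Theorem~\ref{main} starts from a very large supply of
sections of $\cZ$, and one might expect it to end with many solutions.
It need not, because $\iota(W_e)$ may meet $Q_e$ only in tuples with
many common zeros. Consider the Mahler equation
\begin{equation}\label{mahler}
x_0(t)\,x_0(t^2)+t\,x_1(t)\,x_1(t^2)+t^2\,x_2(t)\,x_2(t^2)=0 .
\end{equation}
If $x_i\ne0$, the corresponding term has order
$i+3\operatorname{ord}_0x_i$ at $t=0$. These orders are distinct
modulo 3, so \eqref{mahler} forces $x_0=x_1=x_2=0$. Here $Z$ is a
rational hypersurface of bidegree $(1,1)$, and $(e_1,e_2)=(1,2)$.
Taking $S_1=\{1,2\}$ and $S_2=\{2\}$, the limit is the intersection of
a quadric and a hyperplane.

For $n=2$ this limit consists of two points, and there is no solution.
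So the hypothesis on the limit cannot be omitted. For $n=3$ the limit
is a smooth conic and Theorem~\ref{main} applies. The only solution is
the constant $[0,0,0,1]$, and $\iota^{-1}(Q_e)$ consists of its
polynomial multiples.

Finally, here is a case beyond the reach of Tsen's count. Let $M$ be a
skew-symmetric $5\times5$ matrix whose entries are forms on
$(\P^n_K)^m$ of multidegree $(l_1,\dots,l_m)$, with all $l_k\ge1$. Put
$l=\sum l_ke_k$. We look for $f:\P^1\to\P^n$ with
\begin{equation}\label{pfaff}
\operatorname{rank}M(f\circ\sigma_1,\dots,f\circ\sigma_m)\le2 .
\end{equation}
Applied to the five Pfaffians, Tsen's count requires $10l\le n$. One
can also force $M$ into a linear space of matrices of rank at most 2.
Such a space has codimension at least 6, so this requires $6l\le n$.
We claim that \emph{$5l\le n$ is enough}.

Fix a finite-dimensional space $L\subset K$ containing $1$ and the
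coefficients of $M$, and suppose first that $M$ is general among the
matrices with coefficients in $L$. The skew matrices of rank at most 2
form the cone over the Grassmannian $G(2,5)$, which is Gorenstein of
codimension 3 with rational singularities. By Bertini's theorem the
degeneracy locus $Z_b$ has the same properties. It has the resolution
$$
0\to\mathcal L^{-5}\to(\mathcal L^{-3})^5\to(\mathcal L^{-2})^5
\to\cO\to\cO_{Z_b}\to0,\qquad \mathcal L=\cO(l_1,\dots,l_m).
$$
Since $5l_k\le n$, the first three terms have no cohomology. So $Z_b$
is connected, and it is a Fano variety with canonical singularities
and canonical class $\cO(5l_1-n-1,\dots,5l_m-n-1)$. It is therefore
rationally connected by Zhang's theorem \cite{Z}.

The affine cone over a limit is an intersection of $r$ cones of
codimension at most 3, and $r\le E\le n/5$. So every limit has
positive dimension. Corollary~\ref{numerical}, with $d_k=5l_k$, now
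gives a solution of \eqref{pfaff}.

For each $e$, the matrices with coefficients in $L$ for which
\eqref{pfaff} has a solution in $W_e$ form a closed set. These
countably many closed sets cover a dense open subset of a complex
vector space, so one of them is the whole space. This proves the claim
for every $M$.

\begin{thebibliography}{GHMS}

\bibitem[dJS]{dJS} A. J. de Jong and J. Starr, \emph{Every rationally
connected variety over the function field of a curve has a rational
point}, Amer. J. Math. 125 (2003), 567--580.

\bibitem[GHMS]{GHMS} T. Graber, J. Harris, B. Mazur and J. Starr,
\emph{Rational connectivity and sections of families over curves},
Ann. Sci. \'Ecole Norm. Sup. 38 (2005), 671--692.

\bibitem[GHS]{GHS} T. Graber, J. Harris and J. Starr, \emph{Families
of rationally connected varieties}, J. Amer. Math. Soc. 16 (2003),
57--67.

\bibitem[K]{K} J. Koll\'ar, \emph{Rational Curves on Algebraic
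Varieties}, Springer, 1996.

\bibitem[KMM]{KMM} J. Koll\'ar, Y. Miyaoka and S. Mori,
\emph{Rationally connected varieties}, J. Algebraic Geom. 1 (1992),
429--448.

\bibitem[L]{L} S. Lang, \emph{On quasi algebraic closure}, Ann. of
Math. 55 (1952), 373--390.

\bibitem[MM]{MM} Y. Miyaoka and S. Mori, \emph{A numerical criterion
for uniruledness}, Ann. of Math. 124 (1986), 65--69.

\bibitem[TX]{TX} Z. Tian and Z. Xu, \emph{Integral Tate conjecture for
one-cycles and local-global principle for rationally connected
varieties}, arXiv:2612.03876.

\bibitem[W]{W} P. Wu, \emph{Approximation of sections over real
curves}, arXiv:2611.41331.

\bibitem[Z]{Z} Q. Zhang, \emph{Rational connectedness of log
$\mathbb Q$-Fano varieties}, J. Reine Angew. Math. 590 (2006),
131--142.

\end{thebibliography}

\end{document}
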